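# THE SELF-CONSISTENT δ-EXPANSION TO ALL ORDERS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the self-consistent gap equation of the δ-expansion at large order $N$ for the zero-dimensional $\phi^4$ and $\phi^6$ theories and for the quartic oscillator. It has exactly one solution at each large odd order and none at large even orders. The resulting errors are exact powers of $N$, which we obtain with their coefficients. The generating functional, the low moments and the ground state energy converge. The self-consistent mass, the high moments and the excited levels do not. For interactions of high degree, the alternation between odd and even orders breaks down.

## I. Introduction:

A theory with no small parameter can still be expanded if an artificial one is introduced. One possibility is to expand in the exponent of the interaction [1]. Another is to add and subtract a mass term, and to fix the mass afresh at each order. The mass can be fixed self-consistently, by requiring that the corrections to the one-particle irreducible (1PI) two-point function cancel [2,3]. It can also be fixed by the principle of minimal sensitivity (PMS) [4].

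Bedaque and Das [5] compared these three methods through fifth order for the zero-dimensional $\phi^4$ and $\phi^6$ theories. The last two gave the better results. They also noticed that the gap equation had solutions only at odd orders.

The large order behavior is now understood for several choices of the mass. Seznec and Zinn-Justin [6] found that the mass must grow with the order at no less than a critical rate. Buckley, Duncan and Jones [7] proved exponential convergence of PMS for the quartic integral. Bender, Duncan and Jones [8] treated its logarithm, where complex zeros control the error. Guida, Konishi and Suzuki [9] proved convergence for the levels of the quartic oscillator when the mass grows in a prescribed range. Schwartz and Katzav [10], in a Fokker–Planck expansion, considered self-consistency at order $N$ but favored a simpler first order condition on a high moment. Remez and Goldstein [11] proved exponential convergence under that first order condition. Numerical comparisons of several criteria are given in [12].

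None of these theorems covers the gap equation of [5]. It sets the *sum* of the first $N$ corrections to zero, and so differs from the criterion of fastest apparent convergence, which sets only the last one to zero. To our knowledge the existence, uniqueness and growth of its solutions at large order have not been established. We settle these questions and determine which quantities converge. In the $\phi^4$ theory, for example, the errors in the generating functional and the second moment are asymptotic to $0.12\,N^{-5/4}$ and $0.33\,N^{-3/4}$, while the approximants to the sixth moment diverge.

Section II gives a formula for the remainder. The contour method used there, and the critical growth rate, are due to [6,9]. Section III solves the gap equation in a general setting. Sections IV, V and VI treat the $\phi^4$ and $\phi^6$ theories, higher powers, and the oscillator. Section VII makes the comparison with PMS, and section VIII contains our conclusions.

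## II. δ-Expansion:

Consider the interaction $\lambda(\phi^2)^p$ with real $p=1+\delta\ge2$, and scale $\lambda$ to 1. Put $M=m^2$ and

$$Z_k(t)=\int\frac{d\phi}{\sqrt\pi}\,\phi^{2k}\,e^{-M(1-t)\phi^2-t(\phi^2)^p},\qquad \Pi(t)=\frac{Z_0(t)}{2Z_1(t)} .\tag{1}$$

At $t=1$, $Z_0$ and $Z_1$ are the quantities $Z$ and $G_2$ of [5]. For a quantity $f$ with perturbation series $\sum f_nt^n$, the approximant of order $N$ is $f^{[N]}=f_0+\dots+f_N$.

The function $\Pi=M+O(t)$ is half the 1PI two-point function. The gap equation is therefore

$$\Pi^{[N]}(M)=M.\tag{2}$$

For $p=2$ we have $\Pi=M(1-t)(1+3g-15g^2+180g^3-\cdots)$, with $g=t/[M(1-t)]^2$. At $N=1$ and $N=3$, Eq. (2) becomes $m^4=3$ and $m^{12}-9m^8+60m^4-180=0$. The roots $m=1.31607$ and $m=1.45875$ are those tabulated in [5].

To treat all our models together, fix constants $0<b<1$, $q>b$ and $c>0$. We call $f$ *admissible with data* $(\sigma,A,\nu)$ if

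$$f(t)=t^{\sigma b}\psi(z)=[M(1-t)]^\sigma h(g),\qquad z=M(1-t)t^{-b},\quad g=z^{-1/b},\tag{3}$$

and the following two conditions hold.

**(A)** For some small $\epsilon>0$ and some $R$, the function $\psi$ is holomorphic on a neighborhood of

$$\Omega=\{|z|\le2\epsilon\}\cup\{|\arg z|\le\tfrac\pi2+2\epsilon\}\cup\{|z|\ge R,\ |\arg z|\le\pi b+2\epsilon\}$$

and is real for $z>0$. The function $h$ has an asymptotic power series in $g$, uniformly as $z\to\infty$ in $\Omega$.

**(B)** As $|g|\to0$, $\operatorname{Im}h(|g|e^{i\pi})\sim A\,S^\nu e^{-S}$, where $S=c|g|^{-q}$ and $A\ne0$.

The exact value $f(1)=\psi(0)$ does not depend on $M$. Below, $C$ and $\gamma$ denote positive constants independent of $M$ and $N$.

**Lemma 1.** *Let $f$ be admissible, and let $\sigma_1>0$ satisfy $\sigma_1\ge\sigma$. There is an $M_0$ such that, for $M\ge M_0$ and $N\ge1$,*

$$f(1)-f^{[N]}=(-1)^NJ+K,\qquad J=\frac1\pi\int_0^{r_1}\frac{\operatorname{Im}f(-r+i0)}{r^{N+1}(1+r)}\,dr,\tag{4}$$

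*where $r_1=r_1(M)\in(1,2)$ and $|K|\le C(M/N)^{\sigma_1}e^{-\gamma N/M}$.*

*Proof.* For small $\eta>0$ let $D$ be the slit domain

$$t=\rho e^{i\theta},\qquad|\theta|<\pi,\quad 0<\rho<1+\eta(|\theta|+1/M).$$

We first check that $z$ maps $D$ and its boundary, apart from $t=0$, into $\Omega$. For $|t|\le1$ we have $|\arg(1-t)|\le(\pi-|\theta|)/2$, and hence

$$|\arg z|\le\max(\pi/2,\pi b).\tag{5}$$

Put $d=\epsilon/4$.

- Suppose $|1-t|\ge d$. For small $\eta$, the bound (5) is exceeded by at most $\epsilon$. Also $|z|\ge Md/2\ge R$ once $M_0$ is large.
- Suppose $|1-t|<d$. Then $|\theta|\le2|1-t|$ and $\operatorname{Re}(1-t)\ge-\eta(2|1-t|+1/M)$. If $M|1-t|\le\epsilon$, then $|z|\le2\epsilon$. Otherwise $\operatorname{Re}(1-t)\ge-\eta(2+1/\epsilon)|1-t|$, which gives $|\arg z|\le\pi/2+2\epsilon$ for small $\eta$.

Thus $f$ is holomorphic in $D$. Subtracting from $f$ its Taylor polynomial of degree $n$ and applying Cauchy's theorem gives $f_n=(2\pi i)^{-1}\oint_{\partial D}f\,t^{-n-1}dt$. Here the two sides of the slit are combined into an integral of the discontinuity. Summing over $n$,

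$$f(1)-f^{[N]}=\frac1{2\pi i}\oint_{\partial D}\frac{f(t)\,dt}{t^{N+1}(t-1)}.\tag{6}$$

The slit contributes $(-1)^NJ$. On the outer curve put $v=|\theta|+1/M$. There $|t-1|\ge\eta v$, $|f|\le C(Mv)^{\sigma_1}$ and $|t|^{-N}\le e^{-2\gamma Nv}$. Hence

$$|K|\le C\int_{1/M}^\infty(Mv)^{\sigma_1}e^{-2\gamma Nv}\,\frac{dv}v\le C(M/N)^{\sigma_1}e^{-\gamma N/M}.\qquad\blacksquare$$

To estimate $J$, define

$$\beta=q/b>1,\qquad X=cM^\beta,\qquad\omega(r)=(1+r)^\beta r^{-q},$$

so that $S=X\omega(r)$ at $t=-r$. Define also

$$\Phi(x)=\max_{r>0}\,[\ln(1/r)-x\omega(r)],\qquad x_*=\max_{r>0}\frac{\ln(1/r)}{\omega(r)} .$$

As a function of $\ln r$, $\ln\omega$ is strictly convex. The expression maximized in $\Phi$ is therefore strictly concave. We have $\Phi(x_*)=0$, and the maximizer at $x=x_*$ is the unique root $r_*\in(0,1)$ of

$$\Big(q-\frac{\beta r}{1+r}\Big)\ln\frac1r=1.\tag{7}$$

Put

$$\ell=\ln(1/r_*),\qquad\omega_*=\omega(r_*)=\ell/x_*,\qquad w=\frac1\ell+\frac{\ell\beta r_*}{(1+r_*)^2}.$$

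Then $\Phi'(x_*)=-\omega_*$, and the second derivative in $\ln r$ at the maximum is $-w$.

**Lemma 2.** *For $M_0$ large enough and $M\ge M_0$, $J$ has the sign of $A$. Fix $\xi>0$ and let $N\to\infty$.*

*(i) If $X\le(x_*-\xi)N$, then $|J|/M^\sigma\to\infty$ uniformly.*

*(ii) If $X\ge(x_*+\xi)N$, then $|J|\le CM^\sigma e^{-\gamma N}$.*

*(iii) If $X/N\to x_*$, then*

$$J\sim A(1+r_*)^{\sigma-1}M^\sigma(\ell N)^\nu\sqrt{\frac2{\pi wN}}\;e^{N\Phi(X/N)}.\tag{8}$$

*Proof.* On the slit $|g|\le2M^{-1/b}$. By (B), the integrand of $J$ equals that of

$$\frac A\pi M^\sigma\int_0^{r_1}(1+r)^{\sigma-1}S^\nu\, e^{N[\ln(1/r)-(X/N)\omega(r)]}\,\frac{dr}r$$

times a factor which tends uniformly to 1 as $M\to\infty$. This gives the sign.

For (i), keep only a small fixed interval around $r_*$. There the bracket exceeds a positive constant and $S^\nu\ge\gamma N^{-|\nu|}$.

For (ii), absorb $S^\nu$ into a small fraction of $e^{-S}$ and use $\ln(1/r)\le x_*\omega(r)$. What remains is at most $CM^\sigma\int_0^2e^{-N\xi\omega(r)/2}dr/r$.

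Part (iii) is Laplace's method in the variable $\ln r$. The maximum is nondegenerate and tends to $r_*$, where $S\sim\ell N$. Concavity controls the tails. ∎

## III. Self-consistent Calculation:

Let $\Delta$ be admissible with data $(\sigma,A,\nu)$, where $\sigma>0$, $A>0$, $\nu\ge0$ and $h(0)=1$. Its zeroth order value is $M^\sigma$, so the self-consistency condition is

$$\Delta^{[N]}(M)=M^\sigma.\tag{9}$$

**Theorem 1.** *For all sufficiently large $N$, Eq. (9) has no positive solution if $N$ is even, and exactly one, $M_N$, if $N$ is odd. This solution satisfies*

$$cM_N^\beta=x_*N+\frac1{\omega_*}\ln\Big[A(1+r_*)^{\sigma-1}\ell^\nu\sqrt{\tfrac2{\pi w}}\,N^{\nu-1/2}\Big]+o(1).\tag{10}$$

*If $\tilde f$ is admissible with the same $b,q,c$ and with data $(\tilde\sigma,\tilde A,\tilde\nu)$, then*

$$\tilde f^{[N]}(M_N)-\tilde f(1)\sim\frac{\tilde A}A\,(\ell N)^{\tilde\nu-\nu}(1+r_*)^{\tilde\sigma-\sigma}M_N^{\tilde\sigma}.\tag{11}$$

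*Proof.* Apply Lemmas 1 and 2 to $\Delta$ with $\sigma_1=\sigma$. Enlarge $M_0$ so that $|\Delta(1)|\le M_0^\sigma/4$.

*Small masses.* For $M\le M_0$ use the slit disc of radius $\rho_0=\eta_0M^{1/b}$. Choose $\eta_0$ so small that $\rho_0\le1/2$, that $|z|\ge R$ on the disc, and that $\operatorname{Im}h>0$ on the upper side of the slit. By (5), $\Delta$ is holomorphic there and bounded by $CM^\sigma$. The point $t=1$ now lies outside the contour, so the argument for (6) gives

$$\Delta^{[N]}=(-1)^{N+1}J_0+O(M^\sigma\rho_0^{-N}),$$

where $J_0$ is the integral in (4) taken up to $\rho_0$. For $\rho_0/4\le r\le\rho_0/2$, $|g|$ stays in a compact set that excludes 0 and is independent of $M$. Hence $J_0\ge\gamma M^\sigma(2/\rho_0)^N$. It follows that

$$(-1)^{N+1}\Delta^{[N]}/M^\sigma\to+\infty\quad\text{uniformly on }0<M\le M_0.\tag{12}$$

*Existence.* For $M\ge M_0$, Lemma 1 gives

$$\frac{\Delta^{[N]}}{M^\sigma}=(-1)^{N+1}\frac J{M^\sigma}+\frac{\Delta(1)}{M^\sigma}+O(N^{-\sigma}),\qquad J>0.\tag{13}$$

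For large even $N$ the right side is less than 1. Together with (12), this excludes all solutions. For large odd $N$ the left side exceeds 1 at $M_0$. By Lemma 2(ii) it is less than 1 for large $M$, so a solution exists.

*Asymptotics.* Take any sequence of solutions. By (13), $J/M^\sigma$ lies between $1/2$ and $3/2$, so Lemma 2(i,ii) forces $X/N\to x_*$. Then $M\to\infty$, and (13) gives $J\sim M^\sigma$.

Equation (8) now shows that $N\Phi(X/N)=O(\ln N)$, whence $X-x_*N=O(\ln N)$. Therefore $N\Phi(X/N)=-\omega_*(X-x_*N)+o(1)$, which proves (10).

Dividing (8) for $\tilde f$ by (8) for $\Delta$ shows that $\tilde J$ is asymptotic to the right side of (11). The term $\tilde K$ is smaller than every power of $N$, because $N/M$ is of order $N^{1-1/\beta}$. This proves (11).

*Uniqueness.* We show that $M\partial_M\Delta$ is admissible with data $(\sigma,-\beta A,\nu+1)$. Condition (A) holds for $z\psi'(z)$, with a smaller $\epsilon$, by Cauchy's estimates. Write $I(S)=\operatorname{Im}h(|g|e^{i\pi})$. The corresponding function for $M\partial_M\Delta$ is $\sigma I+\beta SI'$, so it suffices to prove $I'\sim-I$.

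We have $2iI=h(|g|e^{i\pi})-h(|g|e^{-i\pi})$. By (A), $I$ therefore extends to a bounded holomorphic function on a sector $|\arg(S-S_1)|\le\epsilon_1$. The function

$$I(S)\,S^{-\nu}\exp[(1+i\cot\epsilon_1)(S-S_1)]$$

is of exponential type, and it is bounded on both edges of the upper half of this sector. By the Phragmén–Lindelöf theorem it is bounded between them.

Using reflection for the lower half, we get $|I(S+u)|\le CS^\nu e^{-S}$ for large real $S$ and complex $|u|\le1$. For real $u$, (B) gives $I(S+u)/I(S)\to e^{-u}$. Vitali's theorem then yields $I'\sim-I$.

Now (11) applies to $M\partial_M\Delta$, which vanishes at $t=1$. It gives $M\partial_M\Delta^{[N]}\sim-\beta\ell NM^\sigma$ along any sequence of solutions. For large $N$, the function $\Delta^{[N]}-M^\sigma$ thus has negative slope at each of its zeros, and so has only one. ∎

The mechanism is simple. Equation (9) asks the approximant to equal a large number, whereas the exact value is fixed. It can hold only where the expansion of $\Delta$ is just beginning to fail.

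## IV. The $\phi^4$ and $\phi^6$ Theories:

With $s=\phi^2$ and $b=1/p$, Eq. (1) becomes

$$Z_k=\pi^{-1/2}t^{-(k+1/2)/p}F_k(z),\qquad F_k(z)=\int_0^\infty s^{k-1/2}e^{-zs-s^p}ds.$$

Each $F_k$ is entire. Rotating the ray of integration and applying Watson's lemma gives its asymptotic series in $g=z^{-p}$ on closed subsectors of $|\arg z|<\pi/2+\pi/2p$. Since $\pi b\le\pi/2$, condition (A) holds for $Z_k$.

For (B), start from $h_k(g)=\pi^{-1/2}\int s^{k-1/2}e^{-s-gs^p}ds$. At $g=|g|e^{\pm i\pi}$ the integral runs along $\arg s=\mp\pi/p$. Put $s=s_0v$ with $s_0=(p|g|)^{-1/(p-1)}$. Then

$$2i\operatorname{Im}h_k=\pi^{-1/2}s_0^{k+1/2}\int_{\infty e^{i\pi/p}}^{\infty e^{-i\pi/p}}v^{k-1/2}e^{-s_0(v-v^p/p)}dv.$$

The contour can be moved to the steepest descent path $|v|^{p-1}=p\sin\theta/\sin p\theta$, $\theta=\arg v$, which passes through $v=1$. We obtain

$$\operatorname{Im}h_k\sim-\frac{s_0^ke^{-S}}{\sqrt{2(p-1)}},\qquad S=(1-1/p)s_0.$$

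Thus $Z_k$ is admissible with

$$q=\frac1{p-1},\quad c=\frac{p-1}{p^{p/(p-1)}},\quad\sigma=-k-\tfrac12,\quad\nu=k,\quad A_k=-\frac{(p/(p-1))^k}{\sqrt{2(p-1)}}.\tag{14}$$

For $\Pi$ we have $\psi=F_0/2F_1$ and $h=h_0/2h_1$. Since $h_0(0)=2h_1(0)=1$, we get $\operatorname{Im}h\sim-2\operatorname{Im}h_1$. So (B) holds with data $(1,-2A_1,1)$.

The asymptotic series shows that $F_1$ has no large zeros in $\Omega$. By compactness, (A) holds for $\Pi$ with small $\epsilon$, provided $F_1$ has no zero with $\operatorname{Re}z\ge0$.

**Lemma 3.** *If $2\le p\le3$, then $F_1(z)\ne0$ for $\operatorname{Re}z\ge0$.*

*Proof.* It suffices to show that

$$T(y)=-\operatorname{Im}F_1(iy)=\int_0^\infty s^{1/2}e^{-s^p}\sin(ys)\,ds>0\qquad(y>0).$$

Indeed, $-\operatorname{Im}F_1$ is harmonic and vanishes on the real axis and at infinity in the first quadrant. It is then positive in that quadrant. The lower quadrant follows by reflection, and $F_1>0$ on the real axis.

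For $p<3$, Bernstein's theorem expresses $e^{-s^p}$ as a positive mixture of the functions $e^{-\tau s^3}$. We may therefore take $p=3$.

For $y\le2.7$, the inequality $\sin u\ge u-u^3/6$ gives

$$3T(y)\ge y\,[\Gamma(5/6)-y^2\Gamma(3/2)/6]>y\,(1.12-1.08)>0.$$

For $y\ge2.7$ we use Airy functions [13]. Put $j=e^{2\pi i/3}$, $\kappa=12^{-1/3}$ and $W=\kappa ze^{-i\pi/3}$. The identities

$$4\operatorname{Ai}(jx)\operatorname{Ai}(\bar jx)=\operatorname{Ai}^2(x)+\operatorname{Bi}^2(x)=\pi^{-3/2}\int_0^\infty u^{-1/2}e^{xu-u^3/12}du$$

give $F_0(z)=4\kappa^{1/2}\pi^{3/2}\operatorname{Ai}(W)\operatorname{Ai}(jW)$. Substitute $\operatorname{Ai}(jW)=-\bar j\operatorname{Ai}(W)-j\operatorname{Ai}(\bar jW)$ and use $F_1=-F_0'$. The result is

$$F_1(z)=-F_1(\bar jz)-\frac{4\pi^{3/2}}{\sqrt3}\operatorname{Ai}(W)\operatorname{Ai}'(W).\tag{15}$$

Write $T=T_1+T_2$ for the contributions of these two terms at $z=iy$. Rotating the ray of integration by $\pi/6$ in the first gives

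$$T_1=\int_0^\infty s^{1/2}e^{-ys}\sin\big(\tfrac\pi4-s^3\big)ds\ \ge\ \frac{\Gamma(3/2)}{y^{3/2}}\Big(\frac1{\sqrt2}-\frac{105}{8y^3}\Big)>0.\tag{16}$$

In the second term, $\zeta=\frac23W^{3/2}$ satisfies $2\zeta=(1+i)\vartheta$, with $\vartheta=(2y^3/27)^{1/2}>1$. The standard integrals for $K_{1/3}$ and $K_{2/3}$ give $\operatorname{Ai}(W)\operatorname{Ai}'(W)=-UVe^{-2\zeta}/4\pi$, where

$$U=\int_0^\infty\frac{e^{-u}u^{-1/6}}{\Gamma(5/6)}\Big(1+\frac u{2\zeta}\Big)^{-1/6}du,\qquad V=\int_0^\infty\frac{e^{-u}u^{1/6}}{\Gamma(7/6)}\Big(1+\frac u{2\zeta}\Big)^{1/6}du.$$

Since $\arg\zeta=\pi/4$, we have $0\le\arg U\le\pi/24$, $-\pi/24\le\arg V\le0$ and $|U|\le1$. Jensen's inequality gives $|V|\le(1+7/(12|\zeta|))^{1/6}$. Hence

$$T_2=\sqrt{\pi/3}\;|UV|\,e^{-\vartheta}\sin(\vartheta-\chi),\qquad|\chi|\le\pi/24.$$

If $\vartheta\le3$, then $T_2\ge0$ and we are done. If $\vartheta\ge3$, then $|V|\le1.05$ and $y^3\ge121$, so that

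$$y^{3/2}T_1>\tfrac12,\qquad y^{3/2}T_2\ge-4\vartheta e^{-\vartheta}\max\{0,-\sin(\vartheta-\chi)\}.$$

For $3\le\vartheta\le3.5$ the maximum is at most $1/2$, and $4\vartheta e^{-\vartheta}<0.6$. For $\vartheta\ge3.5$ we have $4\vartheta e^{-\vartheta}<0.43$. In both cases $T>0$. ∎

Theorem 1 now applies with $\Delta=\Pi$. Inserting (14) gives our main result.

**Theorem 2.** *Let $2\le p\le3$. For all sufficiently large $N$, the gap equation (2) has no positive solution if $N$ is even, and exactly one if $N$ is odd. This solution satisfies*

$$cM_N^{p/(p-1)}=x_*N+\frac{\ln N}{2\omega_*}+O(1).$$

*For every fixed $k\ge0$,*

$$Z_k(1)-Z_k^{[N]}(M_N)\sim\frac12\Big(\frac{p\,\ell N}{p-1}\Big)^{k-1}\frac{M_N^{-k-1/2}}{(1+r_*)^{k+3/2}} .\tag{17}$$

*The error is thus of exact order $N^{(2k+1-3p)/2p}$. The approximants converge to the correct moment if and only if $2k+1<3p$.*

The two theories of [5] give the following values.

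| | $\phi^4$ | $\phi^6$ |
|---|---|---|
| Root $r_*$ of Eq. (7) | $0.2137$ | $0.0778$ |
| Self-consistent mass | $m^4\simeq0.8955\,N$ | $m^3\simeq1.654\,N$ |
| Order of the error in $Z$ | $N^{-5/4}$ | $N^{-4/3}$ |
| Order of the error in $G_2$ | $N^{-3/4}$ | $N^{-1}$ |
| First moment that fails | $\phi^6$, diverges | $\phi^8$, wrong finite limit |

The physical squared mass $\Pi(1)$ is finite, while $M_N\to\infty$. The self-consistent mass therefore does not approximate the physical one. The physical value is recovered instead from the ratio $Z_0^{[N]}/2Z_1^{[N]}$.

## V. Higher Powers:

The absence of solutions at even orders depended on Lemma 3. For large $p$ both statements fail.

**Theorem 3.** *For all sufficiently large $p$, $F_1$ has a zero with $\operatorname{Re}z>0$. Whenever such a zero exists, Eq. (2) has at least $\gamma\ln N$ solutions with $M$ of order $N/\ln N$, at every large order, even or odd. Along these solutions $Z_k^{[N]}\to Z_k(1)$ for every $k$.*

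*Proof.* As $p\to\infty$, $F_1$ tends locally uniformly to $F(z)=\int_0^1s^{1/2}e^{-zs}ds$. This is an entire function of order one which decays like $z^{-3/2}$ on the positive axis. By Hadamard's theorem it has zeros. Following Pólya [14], write

$$ze^zF(z)=\int_0^1\big(e^{z(1-s)}-1\big)\,d(s^{1/2}).$$

The real part is negative for $\operatorname{Re}z\le0$, $z\ne0$, and $F(0)>0$. So the zeros lie in $\operatorname{Re}z>0$, and Hurwitz's theorem proves the first claim.

Let $z_j$ be the finitely many zeros of $F_1$ in $\operatorname{Re}z\ge0$, and let $a=\max\operatorname{Re}z_j>0$. None of them is real. They are all poles of $\psi=F_0/2F_1$, because $F_0$ has no zero in this half plane. Indeed, $-\operatorname{Im}F_0(x+iy)$ is the sine transform of a positive, strictly decreasing function, and is positive for $x\ge0$, $y>0$.

Choose $\epsilon$ so that $\Omega$ contains no other zero of $F_1$. Let $\tau=N/M$ range over

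$$\frac{2\ln N}a\le\tau\le\frac{3\ln N}a.$$

The poles of $\Pi$ in $D$ are at $t_j=1-z_j/M+O(M^{-2})$. On the outer curve of $D$, $z$ stays a fixed distance from the $z_j$, so the bound on $K$ still holds. Lemma 2(ii) makes $J$ negligible. Including the poles in (6), we find

$$\Pi^{[N]}=\sum_j\operatorname*{Res}_{t=t_j}\frac{\Pi(t)}{t^{N+1}(t-1)}+O(1).$$

Put $t=1-u/M$ and integrate over fixed small circles of radius at most $a/6$ about the $z_j$. On these circles $\Pi=\psi(u)+O(1/M)$ and $t^{-N-1}=e^{\tau u}(1+O(\tau/M))$. Since $e^{a\tau/6}\le N^{1/2}$,

$$\Pi^{[N]}=\sum_j\operatorname*{Res}_{u=z_j}\frac{\psi(u)e^{\tau u}}u+o(e^{a\tau})=\tau^ne^{a\tau}\,[Q(\tau)+o(1)].$$

Here $n\ge0$ is an integer, and $Q$ is a nonzero real trigonometric polynomial with no constant term.

Being almost periodic with mean zero, $Q$ takes values above some $\gamma>0$ and below $-\gamma$ in every interval of a certain fixed length. Also $e^{a\tau}\ge N^2$, which is much larger than $M$. Hence $\Pi^{[N]}-M$ changes sign in every such interval. This gives the stated number of solutions.

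Finally, $\tau\to\infty$ and $X/N\to\infty$ along these solutions. Lemmas 1 and 2(ii), applied to $Z_k$, give convergence. ∎

## VI. Anharmonic Oscillator:

Let $E_k(t)$ be the levels of

$$H=-\tfrac12\partial_\phi^2+\tfrac12M(1-t)\phi^2+t\phi^4.$$

The pole mass of the propagator is $\Delta=E_1-E_0$. We impose self-consistency by requiring that its corrections cancel through order $N$, that is,

$$\Delta^{[N]}=m.\tag{18}$$

By scaling, $E_k$ has the form (3) with $b=2/3$ and $\sigma=1/2$. The function $\psi_k(z)$ is the $k$-th level of $-\frac12\partial_\phi^2+\frac12z\phi^2+\phi^4$, and $h_k(g)$ is that of $-\frac12\partial_\phi^2+\frac12\phi^2+g\phi^4$. We use four published results.

1. The function $\psi_k$ is holomorphic near $z=0$ [15].
2. The function $h_k$ is holomorphic for $|\arg g|<\pi$, which corresponds to $|\arg z|<2\pi/3$ [15,16].
3. For each $\theta<3\pi/2$, $h_k$ is holomorphic for small $|g|$ in $|\arg g|\le\theta$. Its perturbation series is uniformly asymptotic there [15].
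4. The Bender–Wu formula [17], proved by Harrell and Simon [18], states that

$$\operatorname{Im}h_k(|g|e^{i\pi})\sim\sqrt{\frac6\pi}\,\frac{12^k}{k!}\,S^{k+1/2}e^{-S},\qquad S=\frac1{3|g|}.$$

The first three give (A), and the fourth gives (B) with $q=1$ and $c=1/3$. Thus $\Delta$ is admissible with data $(\frac12,\,12\sqrt{6/\pi},\,\frac32)$, and its $h$ equals 1 at $g=0$. Equation (7) gives $r_*\simeq0.24296$ and $\ell\simeq1.4148$. Theorem 1 yields the following.

**Theorem 4.** *For all sufficiently large $N$, Eq. (18) has no positive solution if $N$ is even, and exactly one if $N$ is odd. This solution satisfies*

$$m_N^3=3x_*N+\frac3{\omega_*}\ln N+O(1),\qquad3x_*\simeq0.7442,$$

*and*

$$E_k^{[N]}-E_k(1)\sim\frac{(12\ell N)^{k-1}}{k!}\,m_N.\tag{19}$$

*The ground state energy converges from above, with error of exact order $N^{-2/3}$. The approximants to every excited level diverge.*

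As a check, $3x_*$ equals $4\alpha_c^3$, where $\alpha_c\simeq0.570875$ is the critical constant found in [9] for the interaction $\phi^4/4$.

## VII. Method of Minimum Sensitivity:

We can now order the three methods of [5] at large $N$.

Consider first the expansion of $Z=2\pi^{-1/2}\,\Gamma(1+1/(2+2\delta))$ in the exponent $\delta$. If it converged at some $\delta\ge1$, its coefficients would be bounded. Then $Z$ would be $O(1/(1+\delta))$ as $\delta\downarrow-1$, contrary to Stirling's formula. This expansion therefore diverges in both theories.

Next consider PMS. For odd $N$, the exponential function lies above its Taylor polynomial of degree $N$. Hence $Z_k^{[N]}(M)<Z_k(1)$ for every $M$. At $X=2x_*N$, Lemmas 1 and 2(ii) bound the difference by $C\exp(-\gamma N^{1/p})$.

Moreover, $Z_k^{[N]}$ tends to $-\infty$ as $M\to0$ and to 0 as $M\to\infty$. For large odd $N$ it therefore has a global maximum. This maximum is a PMS point, and its error obeys the same bound. For $Z$ the convergence is in fact known to be exponential [7,11].

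For the $\phi^4$ theory the comparison is as follows.

| Method | Growth of $m^4$ | Error in $Z$ |
|---|---|---|
| Expansion in the exponent | no mass | diverges |
| Self-consistent, Theorem 2 | $0.8955\,N$ | $0.12\,N^{-5/4}$ |
| PMS [7,8] | $1.325\,N$ | $e^{-0.66N}$, up to powers of $N$ |

## VIII. Conclusion:

For the $\phi^4$ and $\phi^6$ theories, the alternation of solutions observed in [5] holds at all large orders, and the self-consistent values of $Z$ and $G_2$ converge. The gap equation, however, holds $M^\beta$ within $O(\ln N)$ of the threshold of convergence. As a result the errors are powers of $N$, the mass diverges, and all sufficiently high moments fail. In the oscillator the same mechanism leaves only the ground state convergent.

We have not estimated the order at which these statements set in. We have also not found the power $p>3$ at which $F_1$ first acquires a zero in the closed right half plane. Theorem 2 holds, with the same proof, for every $p\ge2$ for which there is no such zero.
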